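\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{pf}[1][Proof]
{\par\noindent{\bf #1:}\,}{\hfill $\Box$\par\vspace{0.2cm}}

\begin{document}

\title{A simple construction of near Ramanujan graphs\\
of every degree and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Call an $n$-vertex $d$-regular graph an $(n,d,\lambda)$-graph if its
nontrivial eigenvalues all lie in $[-\lambda,\lambda]$. Alon proved that for
fixed $d \geq 3$ and $\epsilon>0$, such graphs with
$\lambda \leq 2\sqrt{d-1}+\epsilon$ can be built in deterministic polynomial
time for every large $n$ with $nd$ even. His argument adjusts the size of the
near Ramanujan graphs of Mohanty, O'Donnell and Paredes, whose construction
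depends in turn on Bordenave's proof of Friedman's theorem. We give a short
direct proof that uses none of these results. It quotes only the classical
Margulis--Gabber--Galil expanders. The graph is defined on exactly $n$ vertices
from the outset, by independent permutations of bounded size. One second moment
estimate controls its spectrum, and conditional expectations remove the
randomness.
\end{abstract}

\section{Introduction}

The nontrivial eigenvalues of a regular graph are those of its adjacency matrix
on the space $\one^{\perp}$ of vectors with sum zero. A $d$-regular graph with
$n$ vertices is an {\em $(n,d,\lambda)$-graph} if they all lie in
$[-\lambda,\lambda]$. For fixed $d$, the Alon--Boppana bound \cite{Al1},
\cite{Ni} forces $\lambda \geq 2\sqrt{d-1}-o(1)$, and the graphs with
$\lambda \leq 2\sqrt{d-1}$ are known as {\em Ramanujan} graphs.

The first infinite families of Ramanujan graphs, for special degrees, are due to
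Lubotzky, Phillips and Sarnak \cite{LPS} and to Margulis \cite{Ma2}. For
general $d$, Friedman \cite{Fr} showed that almost all $d$-regular graphs have
$\lambda \leq 2\sqrt{d-1}+o(1)$. Shorter proofs appear in \cite{Bo},
\cite{CGTV}. This gives existence, but not an {\em explicit} construction, that
is, a deterministic algorithm producing the graph in time polynomial in $n$.
Bipartite Ramanujan multigraphs, in which the eigenvalue $-d$ is permitted, are
explicit by \cite{MSS}, \cite{Co}. Without that exception, Mohanty, O'Donnell
and Paredes \cite{MOP} achieved $\lambda \leq 2\sqrt{d-1}+\epsilon$ explicitly
on $n+o(n)$ vertices, and Alon \cite[Theorem 1.3]{Al2} then obtained every
admissible size.

\begin{theo}[\cite{Al2}]
\label{main}
Fix $d \geq 3$ and $\epsilon>0$. There is a deterministic algorithm which, given
$n \geq n_0(d,\epsilon)$ with $nd$ even, outputs in time polynomial in $n$ a
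simple $(n,d,\lambda)$-graph with $\lambda \leq 2\sqrt{d-1}+\epsilon$.
\end{theo}

The known proof has three layers. First, Bordenave's argument \cite{Bo} is run
with pseudorandom permutations to get a small near Ramanujan graph. Second, this
graph is enlarged by repeated $2$-lifts, which need their own trace estimate and
derandomization. These two layers make up \cite{MOP}. The third, in \cite{Al2},
deletes the surplus vertices and bounds the effect by a delocalization lemma for
eigenvectors. A recent preprint of OpenAI \cite{OAI} takes a different route and
reaches $\epsilon=0$ for even $n$, by a long analysis of resolvents through four
stages of pairing and repair.

This note proves Theorem \ref{main} with no near Ramanujan graph as an input.
We give each of the $n$ vertices $d$ half-edges and match the half-edges at
random, but not uniformly. The matching is taken from an ordinary expander of
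large constant degree, and is shuffled independently at each vertex of that
expander. This has three consequences. The expected matching matrix is small on
$\one^{\perp}$, so it can be subtracted at little cost. Short cycles can be
excluded before any random choice is made, and together with the independence
this makes the moment estimate easy. Finally, only polynomially many walks of
logarithmic length are possible, so the moment can be computed exactly. The
auxiliary expander may be irregular and far from optimal, which is why
prescribing $n$ causes no difficulty.

The tools applied to this model are borrowed. Writing the non-backtracking
matrix as a product and centering its matching factor follows Bordenave
\cite{Bo}. The closest precedent for the moment estimate is the analysis in
\cite{MOP} of random signings of graphs with few short cycles. Bilu and Linial
\cite{BL} applied conditional expectations to walks of logarithmic length. The
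return to the adjacency matrix adapts the Ihara--Bass continuity argument of
Benaych-Georges, Bordenave and Knowles \cite[Section 4]{BBK}. Short cycles are
removed by switchings in the manner of Erd\H{o}s and Sachs \cite{ES} (see also
\cite{AGS}), and the expected matching is a simple instance of the zig-zag step
of \cite{RVW}.

Section 2 sets up the random graph. Section 3 bounds its eigenvalues and proves
Theorem \ref{main}, and Section 4 adds a few remarks.

\section{The construction}

Put $q=d-1$, and let $\eta$ be the reciprocal of a fixed integer which is at
least $\max\{20,17d/\epsilon\}$. Throughout, $n$ is large, $nd$ is even, and all
constants, including those in the $O$-notation, may depend on $d$ and
$\epsilon$. The norm of a matrix is its operator norm.

\subsection{The basic construction}

Let $X$ be a loopless multigraph with exactly $nd/2$ edges and no isolated
vertices. We call its vertices {\em hubs}. Write $D_w$ for the degree of a hub
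$w$, and $a_{ww'}$ for the number of edges between $w$ and $w'$. Let $\Omega$ be
the set of the $nd$ half-edges of $X$, and let $w(x)$ be the hub of
$x \in \Omega$. Let $V$ be a set of $n$ new vertices, and let
$v:\Omega \to V$ be a $d$-to-one map. Both $X$ and $v$ are chosen below.

Independently for each hub $w$, pick a uniformly random permutation $\pi_w$ of
the half-edges at $w$. Together these form a permutation $\pi$ of $\Omega$.
Match $x$ with $y$ if $\pi(x)$ and $\pi(y)$ are the two halves of an edge of
$X$. The graph $G$ has vertex set $V$ and an edge $v(x)v(y)$ for each matched
pair $\{x,y\}$. It is $d$-regular and has exactly $n$ vertices.

Let $S$ be the symmetric permutation matrix of the matching, and put
$P=\EE S$. If $w(x) \neq w(y)$ then $\pi(x)$ and $\pi(y)$ are independent and
uniform at their hubs, while half-edges at the same hub are never matched. Hence
\begin{equation}
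\label{eP}
P_{xy}=\frac{a_{w(x)w(y)}}{D_{w(x)}D_{w(y)}}, \qquad P\one=\one.
\end{equation}

\subsection{The auxiliary expander}

The only result we quote is the following spectral bound for the expanders of
Margulis \cite{Ma1}, see \cite[Theorem 8.2]{HLW}. Any constant smaller than $8$
would serve in place of $5\sqrt 2$.

\begin{theo}[\cite{GG}, \cite{JM}]
\label{tGG}
For every perfect square $N$ there is an explicit $8$-regular multigraph on $N$
vertices, with loops allowed, whose nontrivial eigenvalues have absolute value
at most $5\sqrt 2$.
\end{theo}

\begin{lemma}
\label{lX}
One can construct $X$ in polynomial time so that its degrees are bounded by a
constant $\Delta$, and the norm of $P$ on $\one^{\perp}$ is at most $\eta$.
\end{lemma}

\begin{pf}
Fix $r$ so large that $D=8^r$ and $\mu=(5\sqrt 2)^r$ satisfy
$3\mu+5 \leq \eta(D-\mu-1)$. Let $N$ be the largest square with $ND \leq nd$.
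As $n$ is large, $nd \leq N(D+1)$. Let $B$ be the $r$-th power of the adjacency
matrix in Theorem \ref{tGG}. Then $\|B-\frac{D}{N}J\| \leq \mu$, where $J$ is
the all-ones matrix, so the diagonal entries of $B$ are at most $\mu+1$.
Erasing them leaves a loopless multigraph with degrees between $D-\mu-1$ and
$D$. It falls short of $nd/2$ edges by at most $N(\mu+2)/2$. Obtain $X$ by
adding the missing edges one at a time, going repeatedly around a fixed cyclic
order of the hubs. Each degree grows by at most $\mu+4$, so $\Delta=2D$ will do,
and the adjacency matrix of $X$ satisfies
$$
\Big\|A_X-\frac{D}{N}J\Big\| \leq \mu+(\mu+1)+(\mu+4) \leq \eta \min_w D_w.
$$
By (\ref{eP}), $P=RA_XR^{\top}$, where $R_{xw}$ is $1/D_w$ if $w(x)=w$ and $0$
otherwise. Since $R^{\top}R$ is diagonal with entries $1/D_w$, the matrix $P$ is
within $\eta$ in norm of a matrix of rank one. So at most one of its
eigenvalues, counted with multiplicity, exceeds $\eta$ in absolute value. This
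is the eigenvalue $1$ of the vector $\one$.
\end{pf}

\subsection{Excluding short cycles}

Define a multigraph $Z$, not depending on $\pi$, whose vertices are the hubs and
the members of $V$. Two hubs are joined by a single edge if they are adjacent in
$X$. In addition, each $x \in \Omega$ contributes an edge $v(x)w(x)$, called a
{\em spoke}. The degrees in $Z$ are at most $b=2\Delta+d$. Put
$g=\lfloor \frac12 \log_b n \rfloor$, and call a cycle of $Z$ {\em bad} if it
contains a spoke and has length at most $g$. Two parallel spokes count as a
cycle of length $2$.

\begin{lemma}
\label{lswitch}
One can find in polynomial time a $d$-to-one map $v$ for which $Z$ has no bad
cycle.
\end{lemma}

\begin{pf}
Begin with any $d$-to-one map. Let $uw$, with $u \in V$, be a spoke on a
shortest bad cycle, and let $k$ be the length of this cycle. As $b^{g+3}<n$,
some $u' \in V$ has distance more than $g+2$ from $u$. Take a spoke $u'w'$. The
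distance between $\{u,w\}$ and $\{u',w'\}$ exceeds $g$. Replace the spokes
$uw,u'w'$ by $u'w,uw'$, which exchanges two values of $v$.

Suppose a cycle of length at most $k$ now uses a new spoke. Deleting the new
spokes from it leaves one or two paths of the old graph, too short to connect
$\{u,w\}$ with $\{u',w'\}$. So there are two paths, and one of them joins $u$ to
$w$. With the old spoke $uw$ it formed a bad cycle shorter than $k$, which is
impossible. Thus the exchange destroys a bad cycle of length $k$ and creates
none of length at most $k$. There are at most $nb^g$ bad cycles of each length,
and they can be listed in polynomial time. After at most $gnb^g$ exchanges none
is left.
\end{pf}

Fix such a map $v$. A {\em link} is a pair $e=\{x,y\}$ with $P_{xy}>0$, that is,
a pair which may get matched. We identify it with the walk
$v(x),w(x),w(y),v(y)$ in $Z$ along the spokes of $x$ and $y$. A {\em chain} is a
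sequence $(x_1,y_1),\ldots,(x_m,y_m)$ of oriented links, its {\em steps}, with
$$
v(x_{i+1})=v(y_i) \quad \mbox{and} \quad x_{i+1} \neq y_i
\qquad (1 \leq i<m).
$$
It traces a walk of length $3m$ in $Z$. Call it {\em short} if $m \leq g/6$.

\begin{lemma}
\label{lchain}
Every short chain is a path in $Z$. The intersection of two short chains is
empty or is a path, possibly a single vertex.
\end{lemma}

\begin{pf}
Any two consecutive edges of a chain are distinct, and at least one of them is a
spoke. If a short chain repeated a vertex, its shortest closed subwalk would
therefore be a bad cycle.

Now let $Q,Q'$ be short chains that meet, and let $z,z'$ be the first and last
vertices of $Q$ on $Q'$. We must show that $Q$ and $Q'$ coincide between $z$ and
$z'$. If not, follow $Q$ from the point where they part until it next meets
$Q'$. This gives a cycle made of a subpath of $Q$ and a subpath of $Q'$. Its
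length is at most $g$, so it has no spoke, and each subpath is a single edge
between hubs. But $Z$ has no parallel edges between hubs.
\end{pf}

In particular $G$ is simple for every $\pi$, since a loop or a double edge would
give a closed chain of one or two steps.

\section{The spectral analysis}

Let $U$ be the $\Omega \times V$ matrix with $U_{xu}=1$ if $v(x)=u$ and
$U_{xu}=0$ otherwise. Then $U^{\top}U=dI$, and the adjacency matrix of $G$ is
$U^{\top}SU$. Put
$$
C=UU^{\top}-I, \qquad T=S-P.
$$
Thus $C_{xy}$ is $1$ if $x \neq y$ and $v(x)=v(y)$, and is $0$ otherwise. Also
$CU=qU$ and $\|C\|=q$. The matrix $CS$ is the non-backtracking matrix of $G$,
and we study its centered version $CT$. Define
$$
\ell=\eta^{-1}\lceil \log_2 n \rceil, \qquad M=T(CT)^{\ell-1}, \qquad
\Phi=\sum_{x,y \in \Omega} M_{xy}^2.
$$
For a link $e=\{x,y\}$ write $T_e=T_{xy}$ and $P_e=P_{xy}$. All other entries of
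$T$ vanish, and so
\begin{equation}
\label{ePhi}
\Phi=\sum_{\gamma} T(\gamma).
\end{equation}
Here $\gamma$ ranges over the ordered pairs of $\ell$-step chains with the same
first half-edge and the same last half-edge, and $T(\gamma)$ is the product of
$T_e$ over all $2\ell$ steps.

\begin{lemma}
\label{lmoment}
$\EE \Phi \leq n \, \ell^{O(1)} q^{\ell}$.
\end{lemma}

\begin{pf}
Cut the two chains of $\gamma$, at fixed positions, into a total of $K$ short
chains, called {\em pieces}. Since $\ell$ and $g$ both have order $\log n$, we
can take $K=O(1)$. Lemma \ref{lchain} yields two facts.

First, let the {\em type} of $\gamma$ record which of its $4\ell$ half-edges are
equal to each other. There are no equalities within a piece. The equalities
between two pieces that meet are determined by the positions, in both, of the
two ends of their common path. Hence there are only
$\ell^{O(K^2)}=\ell^{O(1)}$ types.

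Second, call a link $e$ of $\gamma$ {\em crowded} if it shares a hub with a
different link $e'$ of $\gamma$. There are at most $4K^2$ crowded links. Indeed,
let $e$ and $e'$ be steps of the pieces $Q$ and $Q'$. The only link contained in
the path $Q'$ that passes through the shared hub is $e'$. So the subpath $e$ of
$Q$ meets the subpath $Q \cap Q'$ without being contained in it, and must
contain one of its two ends. Each end lies in at most two steps of $Q$, and
there are at most $K^2$ pairs $(Q,Q')$.

The variable $T_e$ depends only on the permutations at the two hubs of $e$. As
it is a centered indicator,
$$
|T_e| \leq 1, \qquad \EE T_e=0, \qquad
|\EE T_e^j| \leq \EE T_e^2 \leq P_e \quad (j \geq 2).
$$
If $e$ is not crowded, then $T_e$ is independent of the family of variables of
all the other links of $\gamma$. Consequently $\EE T(\gamma)=0$ unless each
uncrowded link is used at least twice, and then $\gamma$ has at most
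$\ell+4K^2$ distinct links. Moreover, as $P_e \geq \Delta^{-2}$ for every link,
\begin{equation}
\label{eterm}
|\EE T(\gamma)| \leq \prod_{e \text{ uncrowded}} P_e
\leq \Delta^{8K^2} \prod_{e} P_e,
\end{equation}
where the products are over distinct links of $\gamma$.

Fix a type with $s$ distinct links. To sum $\prod_e P_e$ over all $\gamma$ of
this type, choose the common first half-edge, in $nd$ ways, and then the steps
of the two chains in order. A step which, according to the type, repeats an
earlier link is determined and adds no factor. For any other step $(x,y)$ there
are at most $q$ choices of $x$, and $\sum_y P_{xy}=1$ for each of them. The sum
is therefore at most $ndq^s$. Adding (\ref{eterm}) over the types with
$s \leq \ell+4K^2$ gives
$\EE\Phi \leq \ell^{O(1)} \Delta^{8K^2} nd\,q^{\ell+4K^2}$, as needed.
\end{pf}

The next lemma holds for every $\pi$. It is the one place where the expansion of
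$X$ is used.

\begin{lemma}
\label{lbass}
Let $\theta \geq \sqrt q$. If all eigenvalues of $CT$ have absolute value less
than $\theta$, then every nontrivial eigenvalue $\lambda$ of $G$ satisfies
$|\lambda| \leq \theta+q/\theta+16d\eta$.
\end{lemma}

\begin{pf}
The symmetric matrices $S,P,T$ preserve $\one^{\perp}$, and $T\one=0$. Hence
$\|T\| \leq 1+\eta$ by Lemma \ref{lX}. Let $t$ be real with
$|t| \leq 1/\theta$. Since $\theta \geq \sqrt 2$ and $\eta \leq 1/20$, both $tS$
and $tT$ have norm at most $3/4$. Thus $I+tS$ and $I+tT$ have inverses of norm
at most $4$. Consider the symmetric matrix
$$
H(t)=U^{\top}(I+tT)^{-1}U-qI.
$$
Suppose $H(t)f=0$ with $f \neq 0$. Then $h=(I+tT)^{-1}Uf$ is nonzero and
$U^{\top}h=qf$, so
$$
tCTh=C(Uf-h)=qUf-(qUf-h)=h.
$$
This makes $t$ nonzero and $1/t$ an eigenvalue of $CT$, contrary to the
assumption. So $H(t)$ is nonsingular for all $|t| \leq 1/\theta$. As $H(0)=I$,
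continuity shows that it is positive definite on this whole interval.

Now let $f \perp \one$ be a unit eigenvector of $G$ with eigenvalue $\lambda$,
and put $\phi=Uf$. Then $\phi \perp \one$, $\|\phi\|^2=d$ and
$\phi^{\top}S\phi=\lambda$. Since $S^2=I$ and $S-T=P$,
$$
(I+tT)^{-1}=\frac{I-tS}{1-t^2}+t(I+tT)^{-1}P(I+tS)^{-1}.
$$
The last term has norm at most $16|t|\eta$ on $\one^{\perp}$. Therefore
$f^{\top}H(t)f>0$ gives
$$
q<\phi^{\top}(I+tT)^{-1}\phi \leq \frac{d-t\lambda}{1-t^2}+16d|t|\eta,
$$
and hence $t\lambda<1+qt^2+16d|t|\eta$. Take $t=\pm 1/\theta$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Construct $X$ and $v$ by Lemmas \ref{lX} and \ref{lswitch}. Then fix the
permutations $\pi_w$ one after another, each time choosing, among the at most
$\Delta!$ candidates, one that minimizes the conditional expectation of $\Phi$.

This takes polynomial time. The sum (\ref{ePhi}) has at most
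$nd(q\Delta^2)^{2\ell}=n^{O(1)}$ terms. Each term depends on at most $4\ell$
permutations, so its conditional expectation is an average over at most
$(\Delta!)^{4\ell}=n^{O(1)}$ cases. The arithmetic is exact on numbers of
$O(\log n)$ bits, with common denominator $(\Delta!)^{8\ell}$.

The conditional expectation never increases, so we end with a simple $d$-regular
graph $G$ on $n$ vertices for which $\Phi \leq \EE\Phi$. Let $\rho$ be the
spectral radius of $CT$. Since $(CT)^{\ell}=CM$ and $(1+\eta)^{\ell} \geq n$,
Lemma \ref{lmoment} gives, for large $n$,
$$
\rho^{2\ell} \leq \|CM\|^2 \leq q^2\Phi<n^2q^{\ell}
\leq \big((1+\eta)\sqrt q\,\big)^{2\ell}.
$$
By Lemma \ref{lbass} with $\theta=(1+\eta)\sqrt q$, every nontrivial eigenvalue
of $G$ has absolute value at most
$(2+\eta)\sqrt q+16d\eta \leq 2\sqrt q+17d\eta \leq 2\sqrt{d-1}+\epsilon$.
\end{pf}

\section{Concluding remarks}

\begin{itemize}
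\item
A cycle of $G$ is a closed chain, so by Lemma \ref{lchain} the girth of $G$
exceeds $g/6$. The graphs thus have girth at least $c(d,\epsilon)\log n$ with
$c(d,\epsilon)>0$. For comparison, Paredes \cite{Pa} obtained girth
$\Omega(\sqrt{\log n})$ by modifying the construction of \cite{MOP}.
\item
By Markov's inequality, random permutations $\pi_w$ succeed with probability
$1-n^{-1+o(1)}$. This does not reprove Friedman's theorem, which concerns the
uniform distribution on regular graphs.
\item
The exponent in the running time depends on $d$ and $\epsilon$, and the
algorithm builds the whole graph. The separate strongly explicit constructions
of \cite{Al2}, which have weaker eigenvalue bounds but list the neighbors of a
vertex in polylogarithmic time, are not covered by this method.
\end{itemize}

\end{document}
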